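\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\vA}{\boldsymbol A}
\newcommand{\vG}{\boldsymbol G}
\newcommand{\vB}{\boldsymbol B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\FF}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\eul}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\dto}{\Rightarrow}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Po}{Po}

\title{The Sparse Parity Matrix over Any Field,\\ from the Critical Window to $\log n$}
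\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take an $n\times n$ matrix with arbitrary non-zero entries from an arbitrary field, and keep each entry with probability $d/n$ independently. We determine the limiting law of the fraction of coordinates on which the kernel vanishes. The two-point law known over $\FF_2$ for fixed $d>\eul$ holds whenever $d-\eul\gg n^{-1/3}$ and $\log n-d\to\infty$. In the critical window $d=\eul+O(n^{-1/3})$ the fluctuations have order $n^{-1/6}$ and an explicit law, which at $d=\eul$ is the cube root of a Gaussian. We also find how these laws change for nearly square matrices. A key step shows that for all bounded $d$, including $d=\eul$, the rank is within $O(\log n)$ of the matching number of the support.
\end{abstract}

\section{Introduction}

\subsection{Motivation and background}
A variable of a homogeneous linear system is \emph{frozen} if it vanishes in every solution. In most random systems the fraction of frozen variables obeys a law of large numbers. Coja-Oghlan, Cooley, Kang, Lee and Ravelomanana~\cite{CCKLR} found a natural exception, the $n\times n$ matrix over $\FF_2$ with independent Bernoulli$(d/n)$ entries. For fixed $d\le\eul$ the fraction concentrates. For fixed $d>\eul$ it is close to one of two different constants, each with probability $1/2+o(1)$.

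This raises three questions. Their proof counts kernel vectors, so does the field matter? For which $d=d(n)$ does the dichotomy hold, and how does it emerge at $\eul$? And since the value $1/2$ comes from the symmetry between rows and columns, what replaces it if the matrix is only nearly square? We answer all three.

\subsection{Frozen variables}
Let $\FF$ be a field and let $J$ be an $m\times n$ matrix with entries in $\FF\setminus\{0\}$. Both are arbitrary and may vary with $n$. Obtain $\vA$ from $J$ by keeping each entry with probability $p=d/n$ independently and replacing the others by zero. Let $\cF(A)$ be the set of $j\in[n]$ such that $x_j=0$ for all $x\in\ker A$, and let $f(A)=|\cF(A)|/n$. As in~\cite{CCKLR}, put
\[
\phi_d(x)=1-\exp(-d\eul^{-d(1-x)}),\qquad
\Phi_d(x)=\exp(-d\eul^{-d(1-x)})+(1+d(1-x))\eul^{-d(1-x)}-1,
\]
and let $\alpha_*\le\alpha^*$ be the least and the greatest fixed point of $\phi_d$. They differ iff $d>\eul$. Define $\sigma=\sigma(d)>0$ by
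\[
\sigma^2=\eul-2\quad(d\le\eul),\qquad\qquad
\sigma^2=\frac{2(1-d(1-\alpha^*))}{\alpha^*-\alpha_*}-2\quad(d>\eul).
\]
For real $\vartheta$ and $z\ne0$ let $\xi_\vartheta(z)$ be the unique maximiser of
\begin{equation}\label{quartic}
\xi\mapsto\frac{\vartheta}{2}\xi^2-\frac{\eul^3}{24}\xi^4+z\xi .
\end{equation}
Throughout, $Z,Z_0,Z_1,Z_2$ are independent standard Gaussians and $\dto$ denotes convergence in distribution.

\begin{theorem}\label{main}
Let $d=d(n)$ satisfy $\liminf d>0$ and $\log n-d\to\infty$. Let $m=n+(w+o(1))\sigma\sqrt n$ for a fixed real $w$. The following hold for all $\FF$ and $J$.
\begin{enumerate}[(i)]
\item If $n^{1/3}(d-\eul)\to-\infty$, then $n^{1/6}(f(\vA)-\alpha_*)\dto0$.
\item If $n^{1/3}(d-\eul)\to\vartheta\in\mathbb R$, then $n^{1/6}(f(\vA)-1+1/\eul)\dto\xi_\vartheta\big(\sqrt{\eul-2}\,(w+Z)\big)$.
\item If $n^{1/3}(d-\eul)\to\infty$, then $\dfrac{f(\vA)-\alpha_*}{\alpha^*-\alpha_*}\dto\one\{w+Z>0\}$.
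\end{enumerate}
\end{theorem}

The case $\FF=\FF_2$, $m=n$ and $d$ fixed contains \cite[Theorem~1.1]{CCKLR}. For a square matrix with $d=\eul$, part (ii) reads
\[
n^{1/6}\big(f(\vA)-1+1/\eul\big)\dto\eul^{-1}\big(6\sqrt{\eul-2}\,Z\big)^{1/3}.
\]
If $\vartheta>0$, the limit in (ii) avoids an interval around zero. This gap widens into the two-point law.

\subsection{The rank and the overlap}
Let $\vG$ be the support of $\vA$, viewed as a bipartite graph. Write $\nu(\vG)$ for its matching number and $\cF(\vG)$ for the set of columns covered by every maximum matching. The field and the entries drop out of Theorem~\ref{main} for the following reason.

\begin{theorem}\label{uni}
For all $\FF$ and $J$ the following hold.
\begin{enumerate}[(i)]
\item For all $m,n\ge1$ and $0<p<1$,
\[
\E\Big[\big(1+\tfrac14(1-p)^n\big)^{\nu(\vG)-\rk\vA}\Big]\le1-mn\log(1-p).
\]
\item If $d=\Theta(1)$ and $m=\Theta(n)$, then $\E|\cF(\vA)\triangle\cF(\vG)|=O(n^{3/4}\sqrt{\log n})$.
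\end{enumerate}
\end{theorem}

Since $\rk\vA\le\nu(\vG)$, part (i) gives $\rk\vA=\nu(\vG)-O(\log n)$ w.h.p.\ for $d=O(1)$ and $m=O(n)$. The next result shows that for $d>\eul$ the rank is not asymptotically normal.

\begin{theorem}\label{rank}
Fix $d>\eul$, let $m=n$, and put $\tau^2=(1-\alpha^*)(2\alpha_*-d(1-\alpha^*))$. For all $\FF$ and $J$,
\[
\frac{\nul\vA-n\Phi_d(\alpha_*)}{\sqrt n}\dto\tau Z_0+\frac{(\alpha^*-\alpha_*)\sigma}{\sqrt2}\max\{Z_1,Z_2\}.
\]
\end{theorem}

Finally, over a finite field Theorem~\ref{main} also describes the overlap. This extends \cite[Theorem~1.2]{CCKLR}.

\begin{corollary}\label{overlap}
Let $\FF=\FF_q$, $d=\Theta(1)$ and $m=\Theta(n)$. Two independent uniformly random solutions of a solvable system $\vA x=y$ agree in a fraction $f(\vA)+(1-f(\vA))/q+O_P(n^{-1/4})$ of the coordinates.
\end{corollary}

\subsection{Techniques}
The proof for bounded $d$ has three steps.
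\begin{description}
\item[UNI] The matrix can be replaced by its support.
\item[INT] The matching number satisfies a variational formula, also after conditioning on most rows.
\item[LAW] The rows that we condition on enter this formula through one or two Gaussians.
\end{description}

Here is the heuristic behind them. A \emph{pin} is a random row with one non-zero entry. A pin lowers the nullity with probability $1-f$, and an ordinary row does so with probability about $1-\eul^{-d(1-f)}$. So the nullity should solve a Hamilton--Jacobi equation in the numbers of rows and pins, and $f$ should solve a conservation law. For $d>\eul$ the square matrix lies on a shock, and at $d=\eul$ it lies at the point where the shock forms. The position of the shock is random on the scale $\sqrt n$.

For \textbf{UNI} we sum an exponential of $\nu-\rk$ over all numbers of pins and show that each new row raises this sum by at most a constant. The dissipation in the conservation law pays for all accidental linear dependencies. For \textbf{INT} we interpolate between rows and pins along characteristics. For \textbf{LAW} we follow two characteristics at once if $d$ stays away from $\eul$, and we use unit propagation if $d\to\eul$. Unbounded $d$ needs a separate, more combinatorial argument.

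\subsection{Discussion and related work}
Coja-Oghlan, Erg\"ur, Gao, Hetterich and Rolvien~\cite{CEGHR} determined the rank of sparse matrices over any field up to $o(n)$; their result gives $\nu(\vG)-\rk\vA=o(n)$. Van der Hofstad, M\"uller and Zhu~\cite{HMZ} obtained the first order for symmetric matrices with prescribed non-zero entries. For the model with $k$ entries per row see~\cite{ACGM,CR}.

The closest work after~\cite{CCKLR} is that of Glasgow, Kwan, Sah and Sawhney~\cite{GKSS}. For real $0/1$ matrices and fixed $d\neq\eul$ they determined the rank exactly and showed that $\nu(\vG)-\rk\vA$ is bounded in probability. In that setting their bound is sharper than Theorem~\ref{uni}(i), which in return covers every field and the critical point. They expected the central limit theorem, valid for $G(n,d/n)$~\cite{GKSS,GKSS2}, to fail in the bipartite model. Theorem~\ref{rank} confirms this for $d>\eul$. The real rank for $d\to\infty$ was found in~\cite{DGM}, and the critical Karp--Sipser core of $G(n,\eul/n)$ in~\cite{BC}.

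If the entries of $J$ are independent indeterminates, then $\rk\vA=\nu(\vG)$ and $\cF(\vA)=\cF(\vG)$. So our theorems also apply to bipartite matchings, which answers a question in \cite[Section~1.6]{CCKLR}.

Several of our tools are borrowed. Pinning and the interpolation between rows and pins appear in~\cite{ACGM,CEGHR}. Adaptive paths and the Hamilton--Jacobi viewpoint come from mean-field spin systems~\cite{BM,DM}, and \textbf{UNI} is modelled on $L^1$-contraction for conservation laws~\cite{Kr}. Section~\ref{critical} uses Sellke's construction~\cite{Se}, the exploration of~\cite{DN} and an area argument in the spirit of~\cite{MMU}. Section~\ref{large} uses the flippers of~\cite{CCKLR} and a form of the rank boosting of~\cite{GKSS}. Critical fluctuations like those in Theorem~\ref{main}(ii) are known in the random field Curie--Weiss model~\cite{AP}.

The range of $d$ in Theorem~\ref{main}(iii) is essentially best possible. Part (ii) shows this at the lower end, and for $d-\log n\to\infty$ with $p\le1/2$ the real square $0/1$ matrix is invertible w.h.p.~\cite{BR}. We do not treat $d=\log n+O(1)$, and we do not claim that the error terms in Theorem~\ref{uni} are optimal.

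\section{Organisation}
This section reduces Theorems~\ref{main} and~\ref{rank} to Theorem~\ref{uni} and two propositions. Theorem~\ref{uni} and Corollary~\ref{overlap} are proved in Section~\ref{universality}.

\subsection{The functions $\phi_d$ and $\Phi_d$}
Write $y_1=1-\alpha_*$, $y_2=1-\alpha^*$ and $\ell=y_1-y_2$. From~\cite{CCKLR} we use only the following calculus.

\begin{fact}[{\cite[Proposition~2.3 and Section~3]{CCKLR}}]\label{calc}
We have $\Phi_d'(x)=d^2\eul^{-d(1-x)}(\phi_d(x)-x)$. For $d\le\eul$ the function $\phi_d$ has one fixed point, the only maximiser of $\Phi_d$ on $[0,1]$. For $d>\eul$ it has three fixed points $\alpha_*<\alpha_0<\alpha^*$, the maximisers of $\Phi_d$ are $\alpha_*$ and $\alpha^*$, and
\[
1-\alpha_0=\eul^{-d(1-\alpha_0)},\qquad y_1=\eul^{-dy_2},\qquad y_2=\eul^{-dy_1}.
\]
\end{fact}

\begin{lemma}\label{const}
For $d>\eul$ we have $\Phi_d''<0$ at both maximisers, and $\sigma^2,\tau^2>0$. The function $\sigma$ is continuous. As $d\to\infty$ we have $\alpha_*\to0$, $\alpha^*\to1$ and $\sigma^2\sim2\eul^{-d}$.
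\end{lemma}
\begin{proof}
The only zero of $\phi_d''$ is simple, so by Rolle's theorem the three zeros of $\phi_d(x)-x$ are simple. As $\phi_d(0)>0$ and $\phi_d(1)<1$, the slope $d^2y_1y_2$ of $\phi_d$ at the outer fixed points is below one. This proves the first claim. It also shows that $a=dy_2$ satisfies $a<1$ and $y_2/y_1>a^2$. Hence $\ell<\eul^{-a}(1-a^2)<1-a$, so $\sigma^2=2(1-a-\ell)/\ell>0$. Also $\tau^2=y_2(2-2\eul^{-a}-a)>0$.

From $y_1/y_2=\eul^{d\ell}$ we get $a=d\ell/(\eul^{d\ell}-1)$. Since $\ell\to0$ as $d\downarrow\eul$, it follows that $\sigma^2\to\eul-2$. For large $d$ we have $\phi_d(1/2)<1/2$ and thus $y_1>1/2$. Then $y_2\le\eul^{-d/2}$, $y_1=1-O(d\eul^{-d/2})$ and $y_2\sim\eul^{-d}$. Finally $1-a-\ell=y_2+O(a^2)$.
\end{proof}

\subsection{The support}
We regard a support $G$ as a family of subsets of $[n]$, which we also call rows. For $U\subseteq[n]$ let $\partial U$ be the set of rows that meet $U$. By K\"onig's theorem,
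\[
N(G):=n-\nu(G)=\max_{U\subseteq[n]}\big(|U|-|\partial U|\big).
\]
The function being maximised is supermodular, so it has a smallest maximiser $U(G)$. No row has exactly one element in $U(G)$, since deleting that element would give a smaller maximiser. A new row $S$ lowers $N$ by one if it meets $U(G)$, and leaves $N$ unchanged otherwise. In both cases $U(G)$ remains a maximiser. Taking $S=\{j\}$ shows that $\cF(G)=[n]\setminus U(G)$. Thus
\begin{equation}\label{addrow}
N(G+S)=N(G)-\one\{S\not\subseteq\cF(G)\},\qquad\cF(G)\subseteq\cF(G+S).
\end{equation}
Put $f(G)=|\cF(G)|/n$.

\subsection{The limit laws}
A \emph{random row} contains each column with probability $p$ independently. A \emph{pin} is a uniformly random singleton or, for matrices, the corresponding unit row. Given a support $B$, obtain $B[\mu,t]$ by adding $\Po(\mu)$ random rows and $\Po(t)$ pins. Write $\vG[\mu,t]$ if $B$ is empty, and $\vG_w=\vG[n+w\sqrt n,0]$.

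\begin{proposition}\label{poisson}
Suppose that $d\to d_\infty\in(0,\infty)$ and fix $w$. The constants in the limits below are evaluated at $d_\infty$.
\begin{enumerate}[(i)]
\item If $n^{1/3}(d-\eul)\to-\infty$, then $n^{1/6}(f(\vG_w)-\alpha_*)\dto0$.
\item If $n^{1/3}(d-\eul)\to\vartheta$, then $n^{1/6}(f(\vG_w)-1+1/\eul)\dto\xi_\vartheta(w+\sqrt{\eul-1}\,Z)$.
\item If $n^{1/3}(d-\eul)\to\infty$, then $\ell\gg n^{-1/6}$ and $(f(\vG_w)-\alpha_*)/\ell\dto\one\{w+\sqrt{1+\sigma^2}\,Z>0\}$.
\item If $d_\infty>\eul$, then with $Y_j=\tau Z_0+\ell\sigma Z_j/\sqrt2$,
\[
n^{-1/2}\big(N(\vG_w)-n\Phi_d(\alpha_*)\big)\dto\max\{Y_1-\alpha^*(w+Z),\ Y_2-\alpha_*(w+Z)\}.
\]
\end{enumerate}
\end{proposition}

Section~\ref{super} treats $d_\infty>\eul$ and Section~\ref{critical} treats $d_\infty\le\eul$. Both rest on Section~\ref{interpolation}. The following statement is proved in Section~\ref{large}.

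\begin{proposition}\label{big}
If $d\to\infty$, $n\eul^{-d}\to\infty$ and $m=n+(w+o(1))\sqrt{2n\eul^{-d}}$, then $f(\vA)\dto\one\{w+Z>0\}$.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{rank}]
Passing to subsequences, assume that $d\to d_\infty\in(0,\infty]$. If $d_\infty=\infty$, apply Proposition~\ref{big} and Lemma~\ref{const}. Otherwise Theorem~\ref{uni} gives $f(\vA)=f(\vG)+o_P(n^{-1/6})$ and $\nul\vA=N(\vG)+o_P(\sqrt n)$. It remains to fix the number of rows.

Let $X_n$ be one of the four normalised statistics in Proposition~\ref{poisson}, and let $h$ be bounded and continuous. Let $a_n(w)=\E h(X_n(\vG))$ for $m=\lfloor n+w\sqrt n\rfloor$. The statistic depends only on the non-empty rows, whose number is binomial with variance $\Theta(n)$. Hence $|a_n(w)-a_n(w')|=O(|w-w'|+n^{-1/2})$ on bounded sets. So every subsequence has a further subsequence along which $a_n$ converges locally uniformly to a bounded continuous function $\tilde a$. Along it, $\E h(X_n(\vG_w))\to\E\tilde a(w+Z)$.

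By Proposition~\ref{poisson} this limit also equals $\E a(w+Z)$, where $a(w)$ is the expectation of $h$ at, respectively,
\[
0,\qquad\xi_\vartheta(w+\sqrt{\eul-2}\,Z),\qquad\one\{w+\sigma Z>0\},\qquad\max\{Y_1-\alpha^*w,Y_2-\alpha_*w\}.
\]
Convolution with a Gaussian is injective on bounded continuous functions, so $\tilde a=a$. Thus $a_n\to a$ locally uniformly. Replacing $w$ by $(w+o(1))\sigma$ gives Theorem~\ref{main}, and $w=0$ gives Theorem~\ref{rank}.
\end{proof}

\subsection{Preliminaries and notation}
Let $b=-n\log(1-p)\ge d$ and $H(x)=\eul^{-b(1-x)}$. A random row lies inside a given set of $xn$ columns with probability $H(x)$. Put
\[
c(x)=1-H(x)-(1-x)H'(x),\qquad R(u,x)=H(u)-H(x)-H'(x)(u-x).
\]
Then $\Phi_b(x)=\eul^{-H'(x)}-c(x)$ and $c'(x)=-(1-x)H''(x)$. Moreover,
\begin{equation}\label{key}
c(x)+(1-u)H'(x)=1-H(u)+R(u,x).
\end{equation}
From Section~\ref{frozensets} to Section~\ref{critical} we assume $d=\Theta(1)$. Then $b=d+O(1/n)$, and $R(u,x)=\Theta((u-x)^2)$ on $[0,1]^2$.

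We use two standard facts about a function $X$ of finitely many independent Poisson variables (see~\cite{LP}). The derivative of $\E X$ in one of the intensities is the expected effect of adding one to that variable. The \emph{Poincar\'e inequality} bounds $\Var X$ by the sum of the intensities times the expected squares of these effects. In particular, by \eqref{addrow},
\begin{equation}\label{deriv}
\partial_\mu\E N(B[\mu,t])=\E H(f(B[\mu,t]))-1,\qquad\partial_t\E N(B[\mu,t])=\E f(B[\mu,t])-1.
\end{equation}
So $\E N(B[\mu,t])$ is convex in each variable. Also $\Var N(B[\mu,t])\le\mu+t$.

\section{Universality}\label{universality}
Let $A_{i,t}$ consist of the first $i$ rows of $\vA$ and the first $t$ terms of an independent sequence of pins. Let $G_{i,t}$ be its support, and put
\[
D_{i,t}=\nul A_{i,t}-N(G_{i,t})\ge0,\qquad z=1+\eul^{-b}/4 .
\]

\subsection{Proof of Theorem~\ref{uni}(i)}
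We prove a stronger statement.

\begin{proposition}\label{contract}
For $0\le i\le m$ we have $\sum_{t\ge0}\E[z^{D_{i,t}}-1]\le bi$.
\end{proposition}
\begin{proof}
For $i=0$ all terms vanish. We show that passing from $i$ to $i+1$ raises the sum by at most $b$. All sums below converge absolutely, because the time until every column is pinned has finite mean. Write
\[
\psi_t=z^{D_{i,t}},\qquad u_t=f(A_{i,t}),\qquad v_t=f(G_{i,t}),\qquad\theta_t=\int_0^1H'(xu_t+(1-x)v_t)\,dx .
\]
Both $u_t$ and $v_t$ are non-decreasing in $t$.

Condition on $A=A_{i,t}$, let $G=G_{i,t}$, and drop the index $t$ for the moment. Let $q=|\cF(A)\cap\cF(G)|/n$. A pin raises $D$ with probability $u-q$ and lowers it with probability $v-q$. Thus
\begin{equation}\label{pinstep}
\E[\psi_{t+1}-\psi_t\mid A]=\psi\,\big((z-1)(u-q)-(1-1/z)(v-q)\big).
\end{equation}
Now add row $i+1$ instead, with support $S$. Let $\mathcal E$ be the event that this row lies in the row space of $A$ although $S\not\subseteq\cF(A)$. Then $D$ changes by $\one\{S\subseteq\cF(A)\}-\one\{S\subseteq\cF(G)\}+\one_{\mathcal E}$. Therefore the conditional expectation of the change in $\psi$ is at most
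\[
\psi\,\big((z-1)(H(u)-H(q))-(1-1/z)(H(v)-H(q))\big)+(z-1)\psi\,\mathbb P[\mathcal E\mid A].
\]
Since $\theta(u-v)=H(u)-H(v)$, we have
\[
\theta(u-q)-(H(u)-H(q))=\theta(v-q)-(H(v)-H(q)).
\]
This number is non-negative because $H$ is convex and $q\le v$. As $z-1\ge1-1/z$, comparison with \eqref{pinstep} gives
\begin{equation}\label{rowstep}
\E[z^{D_{i+1,t}}-z^{D_{i,t}}]\le\E[\theta_t(\psi_{t+1}-\psi_t)]+(z-1)\E\big[\psi_t\,\mathbb P[\mathcal E\mid A_{i,t}]\big].
\end{equation}

We sum the first term by parts. Eventually $\psi_t=1$ and $\theta_t=b$. Moreover, $H''\ge b^2\eul^{-b}$ on $[0,1]$, so $\theta_{t+1}-\theta_t\ge\frac12b^2\eul^{-b}(u_{t+1}-u_t)$. Hence
\begin{equation}\label{dissip}
\sum_t\E[\theta_t(\psi_{t+1}-\psi_t)]\le b-\tfrac12b^2\eul^{-b}\,\Sigma,\qquad\text{where }\Sigma=\sum_t\E[\psi_{t+1}(u_{t+1}-u_t)].
\end{equation}

We turn to the second term. On $\mathcal E$ some unfrozen $j\in S$ becomes frozen once we pin all of $S\setminus\{j\}$. The event $\{j\in S\}$ is independent of $S\setminus\{j\}$. So a union bound shows that $\mathbb P[\mathcal E\mid A]$ is at most $p$ times the expected number of columns that become frozen when we pin all of $S$. The set hit by $K\sim\Po(b)$ pins has the same law as $S$. Therefore
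\[
\mathbb P[\mathcal E\mid A_{i,t}]\le d\,\E[u_{t+K}-u_t\mid A_{i,t}].
\]
Each pin changes $D$ by at most one, so for every $k$,
\[
\sum_t\psi_t(u_{t+k}-u_t)\le kz^k\sum_t\psi_{t+1}(u_{t+1}-u_t).
\]
As $\E[Kz^K]=bz\eul^{b(z-1)}$ and $d\le b$, the second terms in \eqref{rowstep} add up to at most
\[
(z-1)b^2z\eul^{b(z-1)}\,\Sigma\le\tfrac14\cdot\tfrac54\,\eul^{1/(4\eul)}\,b^2\eul^{-b}\,\Sigma\le\tfrac12b^2\eul^{-b}\,\Sigma .
\]
Together with \eqref{dissip} this completes the proof.
\end{proof}

The term $t=0$ for $i=m$ yields Theorem~\ref{uni}(i).

\subsection{Proofs of Theorem~\ref{uni}(ii) and Corollary~\ref{overlap}}\label{frozensets}
Keep the above notation with $i=m$. Proposition~\ref{contract} and Jensen's inequality give $\E D_{m,t}=O(\log n)$ for all $t$. We also have
\begin{equation}\label{tv}
\E[u_h-u_0]+\E[v_h-v_0]=O(h/\sqrt n)\qquad(h\ge1).
\end{equation}
To see this, condition on the rows with at least two non-zero entries. With probability $1-\eul^{-\Omega(n)}$ there are $\Omega(n)$ other rows. Each of them is independently either zero or a multiple of a pin, and both options have probability $\Omega(1)$. Adding $h$ pins thus shifts a binomial variable of variance $\Omega(n)$ by $h$. This changes its law by $O(h/\sqrt n)$ in total variation.

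\begin{proof}[Proof of Theorem~\ref{uni}(ii)]
The vectors in $\ker\vA$ supported on $U(\vG)$ form a space of dimension at least $N(\vG)$. So the projection of $\ker\vA$ to $\cF(\vG)$ has dimension at most $D_{m,0}$. A pin that falls into $\cF(\vG)\setminus\cF(A_{m,t})$ lowers the dimension of the projected kernel by one. Hence
\[
h\,\E|\cF(\vG)\setminus\cF(A_{m,h})|/n\le\E D_{m,0}.
\]
Furthermore,
\[
h\,\E[u_0-v_h]\le\sum_{t<h}\E[u_t-v_t]=\E[D_{m,h}-D_{m,0}].
\]
By \eqref{tv}, both $\E|\cF(\vG)\setminus\cF(\vA)|/n$ and $\E[u_0-v_0]$ are at most $O(h^{-1}\log n+h/\sqrt n)$. Now $|\cF(\vA)\triangle\cF(\vG)|=n(u_0-v_0)+2|\cF(\vG)\setminus\cF(\vA)|$. Take $h=\lceil n^{1/4}\sqrt{\log n}\rceil$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{overlap}]
The difference of the two solutions is uniform on $\ker\vA$. Its unfrozen coordinates are uniform on $\FF_q$. Two of them are independent unless pinning one freezes the other. So, given $\vA$, the fraction of zero coordinates has mean $f(\vA)+(1-f(\vA))/q$ and variance at most $\E[u_1-u_0\mid\vA]$. Apply \eqref{tv}.
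\end{proof}

\section{Interpolation}\label{interpolation}
From here until Section~\ref{large} we work only with supports. All implied constants are uniform in the fixed support $B$.

\subsection{A variance bound}
\begin{lemma}\label{var}
Let $(G_r)_{-\delta\le r\le\delta}$ start from $G_{-\delta}=B[\mu,t]$ and grow by a rate-one Poisson process, either of pins or of random rows. Let $\Delta=\E[f(G_\delta)-f(G_{-\delta})]$. Then
\[
\Var f(G_0)=O\big(\Delta^2+(\mu+t)\Delta/\delta^2+1/\delta\big).
\]
\end{lemma}
\begin{proof}
Let $h(x)=x$ in the case of pins and $h=H$ in the case of rows. Put $X=N(G_0)-N(G_\delta)$. By \eqref{addrow}, the variable $M=X-\int_0^\delta(1-h(f(G_r)))\,dr$ is a compensated counting process at time $\delta$. Thus $\E M=0$ and $\E M^2\le\delta$. Since $f(G_r)$ is non-decreasing,
\[
h(f(G_0))-\E h(f(G_0))\le(|X-\E X|+|M|)/\delta+O(\Delta).
\]
The interval $[-\delta,0]$ gives a corresponding lower bound.

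An extra row or pin changes $X$ by at most one. If it is added to $G_{-\delta}$, it changes $X$ only if it lies inside $\cF(G_\delta)$ but not inside $\cF(G_{-\delta})$. This has probability $O(\Delta)$. So the Poincar\'e inequality gives $\Var X=O((\mu+t)\Delta+\delta)$, and likewise for $[-\delta,0]$. Finally, $h$ is bi-Lipschitz on $[0,1]$.
\end{proof}

\subsection{The variational formula}
Fix $s\ge1$. For $0\le r\le s$ and real $x$ let
\[
W(r,x)=\E N(B[s-r,rH'(x)])-rc(x),\qquad V(r)=\max_{x\in[0,1]}W(r,x).
\]
Thus $V(0)=\E N(B[s,0])$, whereas $V(s)$ involves only $B$ and pins. With $u=f(B[s-r,rH'(x)])$, equations \eqref{key} and \eqref{deriv} give
\begin{equation}\label{Wderiv}
\partial_rW=-\E R(u,x),\qquad\partial_xW=rH''(x)(\E u-x).
\end{equation}

\begin{proposition}\label{hopf}
Let $\eta=\E f(B[s,bs])-f(B)\le1$. For $0<r\le s$,
\[
0\le V(r)-V(s)=O(s^{2/3}r^{-1/3}),\qquad0\le V(0)-V(s)=O(\eta^{1/4}\sqrt s).
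\]
\end{proposition}
\begin{proof}
Fix $r>0$ and a maximiser $x^*$. By \eqref{Wderiv}, $x^*$ maximises $W(r,\cdot)$ over all of $\mathbb R$, and $\E u=x^*$. The function $V$ is Lipschitz, and at almost every $r$,
\[
-V'(r)=\E R(u,x^*)=\Theta(\Var u).
\]
It therefore suffices to show that $\Var u=O(\min\{\eta,s^{2/3}r^{-4/3}\})$ and to integrate. The first bound holds because $\Var u\le\E[u-f(B)]\le\eta$. The second is trivial unless $r\ge\sqrt s$.

So let $r\ge\sqrt s$, and define $x(t)$ for $t>0$ by $t=rH'(x(t))$. The convex function $g(t)=\E N(B[s-r,t])$ lies below $V(r)+rc(x(t))$, with equality at $t^*=rH'(x^*)\ge rb\eul^{-b}$. The second derivative of $rc(x(t))$ is $1/(bt)$. Let $\delta=\frac14b\eul^{-b}(sr)^{1/3}$, so that $\delta\le t^*/4$. Then
\[
\delta\big(g'(t^*+\delta)-g'(t^*-\delta)\big)\le g(t^*+2\delta)+g(t^*-2\delta)-2g(t^*)=O(\delta^2/r).
\]
By \eqref{deriv}, Lemma~\ref{var} applies with $\Delta=O(\delta/r)$. It gives $\Var u=O(\delta^2/r^2+s/(r\delta))=O(s^{2/3}r^{-4/3})$.
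\end{proof}

Suppose that $B$ consists of $\Po(t)$ pins. Then $\E[N(B[0,t'])\mid B]=N(B)\eul^{-t'/n}$, and $N(B)$ is binomial with mean $n\eul^{-t/n}$. So for $\mu=\Theta(n)$, Proposition~\ref{hopf} yields
\begin{equation}\label{first}
\E N(\vG[\mu,t])=\max_{x\in[0,1]}\big\{n\eul^{-(t+\mu H'(x))/n}-\mu c(x)\big\}+O(\sqrt n).
\end{equation}

\subsection{From the matching number to the frozen variables}
For $\sqrt n\ll s\ll n$ we put $\vB=\vG[n-s,0]$ and generate $\vG_w$ as $\vB[s+w\sqrt n,0]$.

\begin{lemma}\label{slope}
Let $n^{-1/6}\le\lambda\le1$ and $s=o(\lambda n)$. Let $\cM$ be a convex function that is differentiable except possibly at $0$. Suppose that for every fixed $w$,
\begin{equation}\label{form}
\E[N(\vG_w)\mid\vB]=C_n-w\sqrt n(1-h_n)+\lambda\sqrt n\,\cM(w+\omega_n)+o_P(\lambda\sqrt n).
\end{equation}
Here $h_n$ is deterministic, $C_n$ and $\omega_n$ are functions of $\vB$, and $\omega_n$ converges in distribution to a non-degenerate Gaussian. Then
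\[
H(f(\vG_w))=h_n+\lambda\cM'(w+\omega_n)+o_P(\lambda).
\]
\end{lemma}
\begin{proof}
The left side of \eqref{form} is convex in $w$, with derivative $\sqrt n\,(\E[H(f(\vG_w))\mid\vB]-1)$. With probability arbitrarily close to one, $w+\omega_n$ lies in a compact set that avoids $0$, and $\cM'$ is uniformly continuous near such a set. Taking difference quotients, we obtain the assertion for $\E[H(f(\vG_w))\mid\vB]$.

Now fix $\eps>0$ and apply Lemma~\ref{var} given $\vB$, with random rows and $\delta=\eps\sqrt n$. By what we just proved,
\[
\Delta=O(\lambda)\big(\cM'(w+\omega_n+\eps)-\cM'(w+\omega_n-\eps)\big)+o_P(\lambda).
\]
Both $s\Delta/\delta^2$ and $1/\delta$ are $o_P(\lambda^2)$. Letting $\eps\to0$ shows that $\Var[f(\vG_w)\mid\vB]=o_P(\lambda^2)$.
\end{proof}

\section{Above the critical point}\label{super}
We prove Proposition~\ref{poisson} for $d_\infty>\eul$. Let $x_1<x_2$ be the maximisers of $\Phi_b$ and let $\Phi^*$ be the maximum. In this section $y_j=1-x_j$ and $\ell=y_1-y_2$ refer to $b$ instead of $d$; this changes them and $\Phi^*$ by $O(1/n)$. Fact~\ref{calc} gives $H(x_1)=y_2$, $H(x_2)=y_1$ and $\eul^{-H'(x_j)}=y_j$. Let $s=n^{2/3}$ and
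\[
g(t)=\E[N(\vB[0,t])\mid\vB],\qquad\tilde Y_j=n^{-1/2}\big(g(sH'(x_j))-sc(x_j)-n\Phi^*\big).
\]

\subsection{Two characteristics}
\begin{lemma}\label{clt}
We have $(\tilde Y_1,\tilde Y_2)\dto(Y_1-\alpha^*Z,\ Y_2-\alpha_*Z)$.
\end{lemma}
\begin{proof}
For $s\le r\le n$ consider the supports $\vG[n-r,rH'(x_j)]$, $j=1,2$. Couple them so that the second is the first plus further pins. Let $N_j$ and $u_j$ be their values of $N$ and $f$. Apply Proposition~\ref{hopf} with $B$ empty and $n$ in place of $s$. There $W(n,x_j)=n\Phi^*=V(n)$, so \eqref{Wderiv} gives
\begin{equation}\label{small}
\int_s^n\E R(u_j,x_j)\,dr=W(s,x_j)-W(n,x_j)\le V(s)-V(n)=O(n^{4/9}).
\end{equation}

Fix real $a_1,a_2$. Let $\chi(r)=\E\exp(\mathrm i(a_1N_1+a_2N_2)/\sqrt n)$ and $e_j=\eul^{-\mathrm ia_j/\sqrt n}-1$. As $r$ decreases, the intensity of common rows grows at rate $1$. That of common pins falls at rate $H'(x_1)$, and that of the further pins falls at rate $H'(x_2)-H'(x_1)$. The two frozen sets are nested. So \eqref{addrow} and \eqref{key} show that $-\chi'(r)=\E[\Gamma\exp(\mathrm i(a_1N_1+a_2N_2)/\sqrt n)]$, where
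\[
\Gamma=\sum_{j=1}^2e_j\big(c(x_j)-R(u_j,x_j)\big)+e_1e_2\big(1-H(u_2)-H'(x_1)(1-u_2)\big).
\]
Let $\Gamma_0=e_1c(x_1)+e_2c(x_2)+e_1e_2(1-y_1-by_2^2)$ be the value of $\Gamma$ at $u_j=x_j$. Then
\[
|\Gamma-\Gamma_0|=O\big(n^{-1/2}(R(u_1,x_1)+R(u_2,x_2))+n^{-1}|u_2-x_2|\big).
\]
By \eqref{small} and Cauchy--Schwarz, $\int_s^n\E|\Gamma-\Gamma_0|\,dr=o(1)$. Since $\operatorname{Re}\Gamma_0=O(1/n)$, we obtain $\chi(s)=\eul^{(n-s)\Gamma_0}\chi(n)+o(1)$.

At $r=n$ there are only pins, and $N_1,N_2$ count the unpinned columns. They are sums of $n$ independent pairs of nested indicators with means $y_1,y_2$. Hence at $r=s$ the vector $n^{-1/2}(N_j-sc(x_j)-n\Phi^*)_{j=1,2}$ is asymptotically a centred Gaussian. Its variances and covariance are the limits of
\[
y_j(1-y_j)+c(x_j)\qquad\text{and}\qquad y_2(1-y_1)+1-y_1-by_2^2 .
\]
These agree with the claim, because
\[
\tau^2=2y_2(1-y_1)-dy_2^2,\qquad\tau^2+\tfrac12\ell^2\sigma^2=y_1(1-y_1)+y_2(1-y_2)-dy_1y_2
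\]
in the limit. Finally, $\Var[N_j\mid\vB]=O(s)=o(n)$, so we may replace $N_j$ by $\E[N_j\mid\vB]$.
\end{proof}

\subsection{The last rows}
\begin{lemma}\label{last}
For fixed $w$ we have $\E[N(\vG_w)\mid\vB]=n\Phi^*+\sqrt n\max_j\{\tilde Y_j-w(1-H(x_j))\}+o_P(\sqrt n)$.
\end{lemma}
\begin{proof}
Let $s'=s+w\sqrt n$ and $Q(x)=g(s'H'(x))-s'c(x)$. By Proposition~\ref{hopf}, the left side equals $\max_{x\in[0,1]}Q(x)+O(n^{1/3})$.

Put $g_j(t)=n\Phi^*+s(1-H(x_j))-ty_j$. Both maxima of $\Phi_b$ are non-degenerate. So for $\mu=n-s$ and $t=O(s)$, the maximum in \eqref{first} is $\max_jg_j(t)+O(s^2/n)$. As $\Var g(t)=O(n)$, we get for each such $t$
\begin{equation}\label{profile}
g(t)=\max_jg_j(t)+O_P(\sqrt n).
\end{equation}
Since $g$ is $1$-Lipschitz, the error is $o_P(s)$ uniformly on $[0,2bs]$. By \eqref{key},
\begin{equation}\label{lines}
g_j(sH'(x))-sc(x)=n\Phi^*-sR(x_j,x).
\end{equation}
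Hence w.h.p.\ $Q$ attains its maximum in an arbitrarily small fixed neighbourhood of $\{x_1,x_2\}$.

Equation \eqref{lines} also shows that $g_j$ is the larger of the two lines within distance $\Omega(s)$ of $sH'(x_j)$. So \eqref{profile} and the convexity of $g$ give $g'=-y_j+O_P(n^{-1/6})$ uniformly on a shorter such interval. Using \eqref{key} again, we find uniformly for $x$ near $x_j$ that
\[
Q(x)=n\Phi^*+\sqrt n\big(\tilde Y_j-w(1-H(x_j))\big)-s'R(x_j,x)+O_P(n^{-1/6})(s|x-x_j|+\sqrt n).
\]
The maximum over $x$ of the last two terms is $O_P(n^{1/3})$.
\end{proof}

Since $\Var[N(\vG_w)\mid\vB]=o(n)$, Lemmas~\ref{clt} and~\ref{last} prove Proposition~\ref{poisson}(iv). They also give \eqref{form} with
\[
\lambda=\ell,\qquad h_n=H(x_1),\qquad\cM(z)=\max\{z,0\},\qquad\omega_n=(\tilde Y_2-\tilde Y_1)/\ell\dto\sqrt{1+\sigma^2}\,Z .
\]
As $H(x_2)=H(x_1)+\ell$, Lemma~\ref{slope} proves part (iii) for $d_\infty>\eul$.

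\section{Near and below the critical point}\label{critical}

\subsection{Unit propagation}
Let $\mu=O(n)$ and suppose that $\eps=1-\mu p/(\eul(1-p))>0$. Couple the supports $\vG[\mu,t]$ so that they increase with $t$. Let $P_t$ be the smallest set of columns such that no row of $\vG[\mu,t]$ has exactly one element outside $P_t$. Then $P_t\subseteq\cF(\vG[\mu,t])$. Put
\[
q_t=|P_t|/n,\qquad T(x)=-n\log(1-x)-\mu H'(x).
\]
From $y\eul^{-y}\le1/\eul$ and $b\le np/(1-p)$ we get $T'\ge\eps n$ on $[0,1)$.

Let $S(x)$ be the number of values at most $x$ among $n$ independent standard exponentials. Put $\beta(x)=n^{-1/2}(S(x)-n(1-\eul^{-x}))$. Recall that $\mathbb P[\|\beta\|_\infty>x]\le2\eul^{-2x^2}$ by the Dvoretzky--Kiefer--Wolfowitz inequality.

\begin{lemma}\label{ucp}
\begin{enumerate}[(i)]
\item There is a coupling such that, on the event $\|\beta\|_\infty\le n^{1/8}$ and uniformly for $0\le t\le n$,
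\[
T(q_t)=t+\sqrt n\,\eul^{X_t}\beta(X_t)+O(n^{1/4}),\qquad\text{where }nX_t=t+\mu H'(q_t)+O(1).
\]
\item We have $\int_0^\infty\E[f(\vG[\mu,t])-q_t]\,dt=O(1/\eps)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We maintain a set $Q$ of processed columns and a time $t$, starting from $Q=\emptyset$ and $t=0$. Call $j\notin Q$ \emph{active} if it is the only element outside $Q$ of some row of $\vG[\mu,t]$. If there is an active column, move one into $Q$. Otherwise $Q=P_t$, and we let $t$ run until a pin falls outside $Q$. Only rows with at most one element outside $Q$ are revealed.

When $|Q|=k$, the rows that would make a given column active have total intensity $t/n+h(k)$, where $h(k)=\mu p(1-p)^{n-k-1}$. These sets of rows are disjoint for distinct columns. So whenever $t/n+h(k)$ grows by $x$, each inactive column outside $Q$ is activated with probability $1-\eul^{-x}$ independently. We may therefore assume that the number of active or processed columns is always $S(t/n+h(k))$. In particular, with $X_t=t/n+h(nq_t)$,
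\[
1-q_t=\eul^{-X_t}-\beta(X_t)/\sqrt n .
\]
Taking logarithms proves (i).

For (ii) let $U=[n]\setminus P_0$, and consider the process from the moment when $Q=P_0$. Let $\gamma$ be the number of pins that activate a column. Each row of $\vG[\mu,0]$ in $\partial U$ is eventually left with one element outside $Q$. At that step it activates this element, or else we call it \emph{wasted}; ties are broken arbitrarily. If $\rho$ rows are wasted, then
\[
N(\vG[\mu,0])\ge|U|-|\partial U|=\gamma-\rho .
\]
Now $\E\gamma=\int_0^\infty\E[1-q_t]\,dt$, and $\E N(\vG[\mu,0])=\int_0^\infty\E[1-f(\vG[\mu,t])]\,dt$ by \eqref{deriv}. So the integral in (ii) is at most $\E\rho$.

When a column is processed, each of the $l$ remaining columns receives an independent Poisson number of new rows, with mean $\mu p^2(1-p)^{l-1}=O(1/n)$. The total mean is at most $1-\eps$. Hence the number of active columns after each step is dominated by the chain $Y\mapsto\max\{Y-1,0\}+\Po(1-\eps)$ started at $0$. This chain is dominated by its stationary law, whose mean is $(1-\eps^2)/(2\eps)$. So each step wastes $O(1/(\eps n))$ rows in expectation, and $\E\rho=O(1/\eps)$.
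\end{proof}

\begin{proof}[Proof of Proposition~\ref{poisson}(i)]
Take $\mu=n+w\sqrt n$. Then $\eps\gg n^{-1/3}$ and $T(\alpha_*)=O(\sqrt n)$. So Lemma~\ref{ucp}(i) gives $\E|q_t-\alpha_*|=O(1/(\eps\sqrt n))$ for $t\le\sqrt n$. Moreover,
\[
q_0\le f(\vG_w)\le n^{-1/2}\int_0^{\sqrt n}f(\vG[\mu,t])\,dt .
\]
By Lemma~\ref{ucp}(ii), $\E|f(\vG_w)-\alpha_*|=O(1/(\eps\sqrt n))=o(n^{-1/6})$.
\end{proof}

\subsection{The potential}
It remains to prove parts (ii) and (iii) of Proposition~\ref{poisson} for $d\to\eul$. Let $\lambda=n^{-1/6}$ in case (ii) and $\lambda=\sqrt{d-\eul}$ in case (iii). Define
\[
\Psi(z)=(1-z)(1-\log(1-z))-1+H(z)\qquad(z\in[0,1]).
\]
The derivative $\Psi'(z)=\log(1-z)+H'(z)$ has the sign of $\phi_b(z)-z$, and $\Psi=\Phi_b$ at the fixed points of $\phi_b$. So $\Psi$ and $\Phi_b$ have the same maximisers.

Let $x_0$ solve $1-x_0=H(x_0)$, and put $a=H'(x_0)$. Then $a\eul^a=b$ and $x_0=1-1/\eul+O(\lambda^2)$. The first four derivatives of $\Psi$ at $x_0$ are
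\[
0,\qquad\frac{a^2-1}{1-x_0},\qquad\frac{a^3-1}{(1-x_0)^2},\qquad\frac{a^4-2}{(1-x_0)^3}.
\]
Since $a-1=(b-\eul)/(2\eul)+O((b-\eul)^2)$, we get for small $|v|$
\begin{equation}\label{taylor}
\Psi(x_0+v)-\Psi(x_0)=\frac{b-\eul}{2}v^2-\frac{\eul^3}{24}v^4+O\big((\lambda^2+|v|)(\lambda^2v^2+v^4)\big).
\end{equation}
For $b=\eul$ the maximiser is unique. Hence there is a constant $C$ such that
\begin{equation}\label{decay}
\Psi(z)\le\Psi(x_0)-(z-x_0)^4/C\qquad\text{whenever }|z-x_0|\ge C\lambda .
\end{equation}
In case (iii) it follows that the two maximisers of $\Psi$ are $x_0\pm(\xi_0+o(1))\lambda$, where $\xi_0=\sqrt{6/\eul^3}$. The same argument with $d$ in place of $b$ gives
\begin{equation}\label{alphas}
\alpha_*=x_0-(\xi_0+o(1))\lambda,\qquad\alpha^*=x_0+(\xi_0+o(1))\lambda .
\end{equation}
In particular, $\ell\gg n^{-1/6}$.

\subsection{Crossing the critical point}
By \eqref{first}, the convex functions $y\mapsto\E N(\vG[yn,0])/n$ converge. The limit is differentiable at $y=1$, because $\Phi_\eul$ has a unique maximiser. Therefore, by \eqref{deriv},
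\[
\eta_n:=\E f(\vG[(1+\lambda)n,0])-\E f(\vG[(1-\lambda)n,0])\to0 .
\]
Choose $K\to\infty$ so slowly that $K\lambda\to0$ and $K^2\eta_n\to0$. Let $s=K\lambda^2n$ and $s'=s+w\sqrt n$. Since $\lambda^3\sqrt n\ge1$, we have
\begin{equation}\label{ns}
n/s=o(\lambda\sqrt n).
\end{equation}
We apply Lemma~\ref{ucp} with $\mu=n-s$, for which $\eps n\ge s/2$. Put $\zeta=T(q_0)$ if $q_0<1$, and $\zeta=0$ otherwise. Then $\zeta$ is a function of $\vB$.

\begin{lemma}\label{shift}
We have $\omega_n:=\zeta/\sqrt n\dto\sqrt{\eul-1}\,Z$, and
$\E\sup_{t\le2bs}|q_t-T^{-1}(t+\zeta)|=o(\sqrt n/s)$.
\end{lemma}
\begin{proof}
The function $T(x)/n$ converges to $-\log(1-x)-\eul^{1-\eul(1-x)}$, which is strictly increasing and vanishes at $1-1/\eul$. So Lemma~\ref{ucp}(i) shows that $q_t\to1-1/\eul$ and $X_t\to1$ in probability, uniformly for $t\le2bs$. By Donsker's theorem, $\eul^{X_t}\beta(X_t)=\eul\beta(1)+o_P(1)$ uniformly. The variable $\eul\beta(1)$ is asymptotically Gaussian with variance $\eul-1$. Both claims follow, because $T'\ge s/2$ and $\|\beta\|_\infty$ has Gaussian tails.
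\end{proof}

\begin{lemma}\label{cusp}
Let $\Xi(z)=n\Psi(z)-(1-z)\zeta-w\sqrt n(1-H(z))$. There is a function $C_n'$ of $\vB$ such that for every fixed $w$,
\[
\E[N(\vG_w)\mid\vB]=C_n'+\max_{z\in[0,1]}\big\{\Xi(z)+o_P(\sqrt n)|z-x_0|\big\}+o_P(\lambda\sqrt n),
\]
where the inner error term is uniform in $z$.
\end{lemma}
\begin{proof}
Let $g(t)=\E[N(\vB[0,t])\mid\vB]$, and apply Proposition~\ref{hopf} to $\vB$ and $s'$. A constant fraction of all random rows are pins, and $s=o(\lambda n)$. So the parameter $\eta$ in that proposition has mean at most $\eta_n$. As $\eta_n^{1/4}\sqrt s=o(\lambda\sqrt n)$, we obtain
\begin{equation}\label{cusp1}
\E[N(\vG_w)\mid\vB]=\max_{x\in[0,1]}\{g(s'H'(x))-s'c(x)\}+o_P(\lambda\sqrt n).
\end{equation}

Define
\[
\tilde g(t)=\max_{z\in[0,1]}\big\{n\Psi(z)+s(1-H(z))-(1-z)(t+\zeta)\big\}.
\]
The $z$-derivative of the expression in braces is $t+\zeta-T(z)$. Hence $\tilde g'(t)=T^{-1}(t+\zeta)-1$, whereas $g'(t)=\E[f(\vB[0,t])\mid\vB]-1$. Let $t_0=sH'(x_0)$ and $C_n'=g(t_0)-\tilde g(t_0)$. Lemmas~\ref{ucp}(ii) and~\ref{shift} give, uniformly for $t\le2bs$,
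\[
|g(t)-\tilde g(t)-C_n'|\le O_P(n/s)+o_P(\sqrt n/s)|t-t_0| .
\]
For $t=s'H'(x)$ the right side is $o_P(\sqrt n)|x-x_0|+o_P(\lambda\sqrt n)$, by \eqref{ns}. Moreover, \eqref{key} shows that
\[
\tilde g(s'H'(x))-s'c(x)=\max_{z\in[0,1]}\{\Xi(z)-s'R(z,x)\}.
\]
Substitute this into \eqref{cusp1}. For the lower bound take $x=z$. For the upper bound use $|x-x_0|\le|z-x_0|+|x-z|$, together with
\[
\max_x\{o_P(\sqrt n)|x-z|-s'R(z,x)\}=o_P(n/s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{poisson}(ii) and (iii) for $d\to\eul$]
Since $\zeta=O_P(\sqrt n)$ and $\sqrt n\le\lambda^3n$, the bound \eqref{decay} restricts the maximum in Lemma~\ref{cusp} to $z=x_0+\lambda\xi$ with $\xi=O_P(1)$. As $H'(x_0)\to1$, for such $z$ we have
\[
\Xi(z)-\Xi(x_0)=\lambda\sqrt n\,\Big(\lambda^3\sqrt n\cdot\frac{\Psi(x_0+\lambda\xi)-\Psi(x_0)}{\lambda^4}+(w+\omega_n)\xi+o_P(1)\Big).
\]

In case (ii) we have $\lambda^3\sqrt n=1$. By \eqref{taylor}, equation \eqref{form} holds with $h_n=H(x_0)$ and with $\cM(z)$ equal to the maximum of \eqref{quartic}. Here $\cM'=\xi_\vartheta$.

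In case (iii) we have $\lambda^3\sqrt n\to\infty$. So \eqref{taylor} forces $\xi=\pm\xi_0+o_P(1)$ at the maximum. Near each of these two values $\Psi$ attains its global maximum, and the two heights are exactly equal. Absorbing this height into $C_n$, we obtain \eqref{form} with $h_n=H(x_0)$ and $\cM(z)=\xi_0|z|$.

In both cases Lemma~\ref{slope} gives $f(\vG_w)=x_0+\lambda\cM'(w+\omega_n)+o_P(\lambda)$. The assertions follow from Lemma~\ref{shift} and \eqref{alphas}.
\end{proof}

\section{Unbounded degrees}\label{large}
We prove Proposition~\ref{big}. Let $n_0=n\eul^{-d}$ and $\kappa=\lfloor(1-p)/p\rfloor$. Write $\vA^{i,j}$ for the submatrix formed by the first $i$ rows and the first $j$ columns.

\subsection{Flippers}
A \emph{flipper} of a matrix $M$ is a set $U$ of columns in which no row has exactly one non-zero entry. We identify it with the bipartite graph on $U\cup\partial U$. Let $\cU(M)$ be the union of all connected flippers with at most $\kappa$ columns. Put
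\[
L(M)=\max_{|U|\le\kappa}(|U|-|\partial U|),\qquad\ex(M)=\nul M-L(M)\ge0 .
\]
An inclusion-minimal maximiser is a flipper, so it lies in $\cU(M)$. Consequently:
\begin{description}
\item[L1] A new row changes $L$ by $0$ or $-1$, and by $-1$ only if it meets $\cU(M)$.
\item[L2] A new column changes $L$ by $0$ or $1$, and by $1$ only if it belongs to $\cU$ in the new matrix.
\end{description}

Call $M$ \emph{good} if $|\cU(M)|\le n\eul^{-d/2}$ and every connected flipper with at most $\kappa$ columns is a tree. Then $\cU(M)$ is a forest with at most $\kappa$ columns. The rank of a matrix supported on a forest equals its matching number. So the kernel vectors supported on $\cU(M)$ form a space of dimension $L(M)$. The support of a kernel vector is a flipper, so this space contains all kernel vectors with at most $\kappa$ non-zero entries. Thus $\ker M$ has a subspace of dimension $\ex(M)$ whose non-zero vectors all have more than $\kappa$ non-zero entries.

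\begin{lemma}\label{good}
Let $m\sim n$. W.h.p.\ all $\vA^{i,j}$ with $i,j\ge0.9n$ and their transposes are good. For each of these matrices, $\cU$ contains in expectation $O(n\eul^{-3d/4})$ columns and $O(n\eul^{-3d/2})$ non-zero columns.
\end{lemma}
\begin{proof}
We treat the matrices themselves; the transposes are handled identically. For a set $U$ of $u\le\kappa$ columns let $l_i$ be the number of non-zero entries of row $i$ in $U$. Put $x(U)=\sum_{i\le m}\max\{l_i-1,0\}-u$, and let $\mathcal E_U$ be the event that $l_i\ne1$ for all $i\le0.9n$. If $U$ is a connected flipper of one of our submatrices, then $\mathcal E_U$ occurs and $x(U)\ge-1$. If it also contains a cycle, then $x(U)\ge0$.

Let $p'=p/(1-p)$ and $z=\eps/(p'u)$, where $\eps=1/4$ for $u\le8$ and $\eps=1$ for $u\ge9$. Then $1\le z\le n/u$. With $\gamma=(\eul^\eps-1-\eps)/\eps$ we have $\sum_{l\ge2}\binom ul(p')^lz^{l-1}\le p'u\gamma$. Hence
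\[
\sum_{|U|=u}\E[z^{x(U)}\one_{\mathcal E_U}]\le\binom nuz^{-u}(1-p)^{u\lfloor0.9n\rfloor}(1+p'u\gamma)^m
\le\Big(\frac{2\eul d}{\eps}\Big)^u\eul^{-du(0.9-\gamma-o(1))}.
\]
Here $\gamma<0.14$ if $\eps=1/4$, and $\gamma<0.72$ if $\eps=1$. So the bound is at most $\eul^{-3du/4}$ for $u\le8$, and at most $\eul^{-du/6}$ for $u\ge9$. Summing on $u$ shows that w.h.p.\ no set satisfies both $\mathcal E_U$ and $x(U)\ge0$. Multiplying by $uz\le n$ before summing bounds the expected total size of the sets with $\mathcal E_U$ and $x(U)\ge-1$. Non-zero columns only arise for $u\ge2$. Markov's inequality completes the proof.
\end{proof}

\subsection{Reducing the excess}
\begin{lemma}\label{anti}
Let $M$ be good and let $n$ be large. Add a random row with prescribed non-zero values. It lies in the row space of $M$ with probability at most $2/3$ if $\ex(M)\ge1$, and at most $0.42$ if $\ex(M)\ge20$.
\end{lemma}
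\begin{proof}
For the first claim fix a kernel vector and $\kappa$ coordinates in its support. Condition on the entries of the row outside these coordinates. The row has no entry among them with probability $1/\eul+o(1)$, and exactly one entry with probability $1/\eul+o(1)$. At least one of these two events makes the inner product non-zero.

For the second claim take a $20$-dimensional subspace of the kernel whose non-zero vectors have more than $\kappa$ non-zero entries. We can greedily find $\lfloor\kappa/20\rfloor$ disjoint blocks of $20$ coordinates, onto each of which the subspace projects bijectively. With probability $1-1/\eul+o(1)$ some block contains exactly one entry of the row. Condition on the first such block and on all entries outside it. The $20$ possible positions are equally likely and give distinct linear functionals on the subspace. At most one of them makes the row orthogonal to the subspace. Finally, $1/\eul+1/20<0.42$.
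\end{proof}

For an $i\times j$ matrix $M$ let
\[
X(M)=\min\{\ex(M),\ex(M^\top)\}=\nul M-\max\{L(M),\ j-i+L(M^\top)\}.
\]

\begin{lemma}\label{tight}
There is an absolute constant $C$ such that $\limsup\mathbb P[X(\vA^{i,j})>x]\le C\eul^{-x/10}$ for all $x$ and all $i,j\sim n$.
\end{lemma}
\begin{proof}
Let $k=\lfloor n/20\rfloor$, $M_t=\vA^{i-k+t,j-k+t}$ and $X_t=X(M_t)$. We pass from $M_t$ to $M_{t+1}$ by adding first a column, which gives $M_t'$, and then a row. Let $I_t$ indicate that all matrices up to $M_t$, including the intermediate ones and the transposes, are good.

Let $\chi_1$ indicate that the new column lies in the column space. Let $\chi_2$ indicate that the new row does not lie in the row space. Let $\chi_3$ indicate that the column meets $\cU(M_t^\top)$ or the row meets $\cU(M_t')$. By \textbf{L1} and \textbf{L2},
\[
X_{t+1}\le X_t+\chi_1-\chi_2+\chi_3 .
\]
While the matrices are good, $\chi_3=1$ has probability $O(d\eul^{-d/2})=o(1)$. If $X_t\ge21$, then both $\ex(M_t^\top)$ and $\ex(M_t')$ are at least $20$, so Lemma~\ref{anti} applies to both additions. Since $(0.58+0.42\,\eul^{0.1})(0.42+0.58\,\eul^{-0.1})<0.99$, we obtain
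\[
\E[I_{t+1}\eul^{X_{t+1}/10}\mid M_t]\le0.99\,I_t\eul^{X_t/10}+\eul^3 .
\]
Hence $\E[I_k\eul^{X_k/10}\mid M_0]\le0.99^k\eul^{X_0/10}+100\eul^3$.

By Lemma~\ref{good} it remains to check that $X_0\le\nul M_0=o_P(n)$. We use Odlyzko's observation~\cite{Od}. If a matrix has nullity $l$, then for any vector in its row space some $l$ fixed coordinates are determined by the others. So a random row lies in that space with probability at most $(1-p)^l$. Thus, as long as the nullity is at least $\eps n$, each row lowers it with probability at least $1-\eul^{-\eps d}$. It follows that $\E\nul M_0\le\eps n+o(n)$ for every $\eps>0$.
\end{proof}

\subsection{The aspect ratio}
Let $I=\ex(\vA)-\ex(\vA^\top)=n-m-L(\vA)+L(\vA^\top)$.

\begin{lemma}\label{aspect}
We have $I/\sqrt{2n_0}\dto Z-w$.
\end{lemma}
\begin{proof}
By \textbf{L1}, \textbf{L2} and Lemma~\ref{good}, each new row changes $L(\vA)$ and $L(\vA^\top)$ with probability $o(1)$. So it suffices to treat $m=n$.

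Define $L_1$ like $L$, but allow only non-zero columns. If $\vA$ is good, then $L(\vA)=Z_c+L_1(\vA)$, where $Z_c$ counts the zero columns. Deleting a column changes $L_1$ by at most one, and only if it is a non-zero column in $\cU(\vA)$. The Efron--Stein inequality and Lemma~\ref{good} give $\Var L_1(\vA)=o(n_0)$. As $L_1(\vA)$ and $L_1(\vA^\top)$ have the same law, $I=Z_r-Z_c+o_P(\sqrt{n_0})$, where $Z_r$ counts the zero rows.

Both $Z_r$ and $Z_c$ are binomial with the same parameters and with variance $(1+o(1))n_0$. To decouple them, let $Z_r'$ be an independent copy of $Z_r$. Add or delete random non-empty rows of the support until there are $n-Z_r'$ of them. The resulting number $Z_c'$ of zero columns has the law of $Z_c$ and is independent of $Z_r$. We have altered $O_P(\sqrt{n_0})$ rows, and each affects $O(d\eul^{-d})$ zero columns in expectation. Thus $Z_c'=Z_c+o_P(\sqrt{n_0})$, and the central limit theorem applies.
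\end{proof}

\begin{proof}[Proof of Proposition~\ref{big}]
By Lemma~\ref{aspect}, $|I|\to\infty$ in probability. Fix $r$. Deleting $r$ rows changes $I$ by $O(r)$. So on the event $I<0$ we have $\ex(\vA^{m-r,n})=X(\vA^{m-r,n})$ w.h.p. By Lemma~\ref{tight} this is bounded in probability, uniformly in $r$.

Now add the $r$ rows back. W.h.p.\ none of them changes $L$. By Lemma~\ref{anti}, each lowers $\ex$ with probability at least $1/3-o(1)$ as long as $\ex$ is positive. Letting $r\to\infty$ shows that w.h.p.\ $I<0$ implies $\ex(\vA)=0$. In that case the kernel is supported on $\cU(\vA)$, so $f(\vA)=1-o(1)$.

The same argument with columns shows that w.h.p.\ $I>0$ implies $\ex(\vA^\top)=0$. It applies equally to the matrix $\vA'$ obtained by deleting a given column $j$, and it does so uniformly in $j$ because $J$ is arbitrary. Thus on the event $I>0$ the left kernel of $\vA'$ is w.h.p.\ supported on at most $n\eul^{-d/2}$ rows. Column $j$ misses these rows w.h.p. It then lies in the span of the other columns, so $j$ is not frozen. Summing on $j$ gives $\E[f(\vA)\one\{I>0\}]=o(1)$.

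Hence $f(\vA)=\one\{I<0\}+o_P(1)$, and Lemma~\ref{aspect} completes the proof.
\end{proof}

\end{document}
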